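\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SM}{\mathcal{S}}
\title{A classification of unitary error bases of order $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every orthogonal basis of nine $3\times3$ unitary matrices is equivalent to a member of the two-parameter shift-and-multiply family, or to one of two complex conjugate sporadic bases with symmetry group $\mathrm{PSL}(2,7)$. This solves a problem of Vollbrecht and Werner. The proof extracts a small system of polynomial equations from the orthogonality conditions and solves it by hand. We also show that a single complex number, read off from determinants, decides equivalence. In particular, all maximally entangled bases of two qutrits, and all tight teleportation and dense coding schemes for a qutrit, are determined.
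\end{abstract}
\maketitle

\section{Introduction and main results}
A unitary error basis of order $d$ is a set $\B$ of $d^2$ unitary $d\times d$ matrices which are pairwise orthogonal, that is, $\tr(U^\ast U')=0$ for distinct $U,U'\in\B$. Two such bases are called equivalent if one is obtained from the other by replacing every member $U$ with $\theta_ULUR$, where $L$ and $R$ are fixed unitary matrices and the $\theta_U$ are unimodular numbers. These bases describe the errors of quantum codes \cite{KN}. By a theorem of Werner \cite{W}, they also correspond to the orthonormal bases of maximally entangled vectors in $\mathbb{C}^d\otimes\mathbb{C}^d$, and to the teleportation and dense coding schemes which are tight, meaning that they use $d$-dimensional systems and $d^2$ classical signals.

The standard source of examples is the shift-and-multiply construction \cite{VW}, \cite{W}, which turns a Latin square and $d$ complex Hadamard matrices into a basis of monomial matrices. Bases not equivalent to a monomial one were found by Klappenecker and R\"otteler \cite{KR} in order $165$, and by Musto and Vicary \cite{MV} in order $4$. The latter authors generalized the construction to quantum Latin squares, and Reutter and Vicary \cite{RV} gave a basis of order $8$ which escapes this generalization too.

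A classification has been available only for $d=2$, where every basis is equivalent to the Pauli matrices \cite{VW}, \cite{KR}. Vollbrecht and Werner \cite{VW} pointed out that the case $d=3$ is open. Inequivalent bases were constructed in \cite{WGC}, and recently Svegborn, Pauwels, Gisin and Pozas-Kerstjens \cite{SPGP} exhibited a one-parameter family containing a continuum of equivalence classes of order $3$. In this paper we give the complete list.

Let $\ii$ be the imaginary unit, let $\omega=e^{2\pi\ii/3}$ and $\zeta=e^{2\pi\ii/7}$, and put
\[Z=\left[\begin{array}{ccc}1&0&0\\0&\omega&0\\0&0&\omega^2\end{array}\right],\quad
S=\left[\begin{array}{ccc}0&1&0\\0&0&1\\1&0&0\end{array}\right],\quad
\psi_j=\frac{1}{\sqrt3}\left[\begin{array}{c}\zeta^j\\ \zeta^{2j}\\ \zeta^{4j}\end{array}\right]\quad(j\in\mathbb{Z}_7).\]
The list consists of the shift-and-multiply family:
\begin{equation}\label{SMF}
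\SM(\xi)=\{Z^k,\ SZ^k,\ S^{-1}\diag(\xi_1,\xi_2,\xi_3)Z^k\colon k\in\mathbb{Z}_3\},\quad |\xi_m|=\xi_1\xi_2\xi_3=1;
\end{equation}
and of two sporadic bases:
\begin{equation}\label{SPOR}
\K(\lambda)=\{Z,Z^2\}\cup\{I+(\lambda-1)\psi_j\psi_j^\ast\colon j\in\mathbb{Z}_7\},\quad \lambda=\frac{-13\pm3\sqrt3\,\ii}{14}.
\end{equation}
Matrices of the form $I+(\lambda-1)\psi\psi^\ast$, with $\psi$ running over equiangular lines, were used by Bravyi and Smolin \cite{BS} to construct six orthogonal unitaries of order $3$ which cannot be extended. We have not found the bases \eqref{SPOR} in the literature. Our main result is the following.

\begin{theorem}\label{T1}
Every unitary error basis of order $3$ is equivalent to a member of the shift-and-multiply family \eqref{SMF}, or to one of the two sporadic bases \eqref{SPOR}.
\end{theorem}

It is also easy to locate a given basis on this list. If $U$, $U'$, $U''$ are pairwise orthogonal unitary matrices of order $3$, then the coefficient of $x^2y$ in $\det(xU+yU'+zU'')$ is $\det U\cdot\tr(U^\ast U')=0$. Hence, for some $s\in\mathbb{C}$,
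\begin{equation}\label{CUBIC}
\det(xU+yU'+zU'')=x^3\det U+y^3\det U'+z^3\det U''-3sxyz.
\end{equation}
The number $\sigma(U,U',U''):=s^3/\det(UU'U'')$ is symmetric in its arguments and invariant under equivalence. Let $J(\B)$ be the sum of $\sigma$ over the $84$ unordered triplets of members of $\B$.

\begin{theorem}\label{T2}
Two unitary error bases of order $3$ are equivalent if and only if they have the same invariant $J$. The values of $J$ are the points of the closed deltoid
\[\{9+z_1+z_2+z_3\colon |z_1|=|z_2|=|z_3|=z_1z_2z_3=1\},\]
attained on the family \eqref{SMF}, and the two further points $(66\pm30\sqrt3\,\ii)/49$, attained on the bases \eqref{SPOR}.
\end{theorem}

\begin{remark}
The two sporadic bases are complex conjugates of each other. Neither is equivalent to a monomial basis, or to a basis coming from a quantum Latin square (see Remark~\ref{REM2}), so $3$ is the smallest order in which these constructions are not exhaustive.
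\end{remark}

In Section~\ref{SINV} we evaluate $J$ on the bases above. In Section~\ref{SPOLY} we fix two members of an arbitrary basis, attach a few constants to the other seven, and derive polynomial equations between these constants. As in Haagerup's classification of small complex Hadamard matrices \cite{UH}, the useful identities come from combining orthogonality relations with their complex conjugates. The solutions fall into three cases, which are treated in Sections~\ref{SDEG}, \ref{SZERO} and \ref{SNONZERO}. Section~\ref{SSYM} determines the symmetries of the sporadic bases. No computer calculation is needed.

\section{The invariant of a triplet}\label{SINV}
Three unimodular numbers with zero sum are $\theta,\theta\omega,\theta\omega^2$ in some order. This has the following consequence.

\begin{lemma}\label{LPAIR}
Let $U$ and $U'$ be orthogonal unitary matrices of order $3$. Then there is a unitary $R$ such that, with $L=ZR^\ast U^\ast$, we have $LUR=Z$ and $LU'R=\theta Z^2$, where $|\theta|=1$. If $U^\ast U'$ is diagonal, then $R$ may be taken to be a permutation matrix.
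\end{lemma}
\begin{proof}
The unitary matrix $U^\ast U'$ has trace $0$, so it can be written as $\theta RZR^\ast$.
\end{proof}

A matrix $U$ is orthogonal to both $Z$ and $Z^2$ exactly when its diagonal is constant. If $U$ is unitary and this constant is $a$, then expanding the determinant \eqref{CUBIC} gives
\begin{equation}\label{SIGA}
\sigma(Z,Z^2,U)=a^3/\det U.
\end{equation}

\begin{proposition}\label{PJS}
We have $J(\SM(\xi))=9+\xi_1^3+\xi_2^3+\xi_3^3$. Two members of the family \eqref{SMF} with the same value of $J$ are equivalent.
\end{proposition}
\begin{proof}
All members of $\SM(\xi)$ have determinant $1$, and they form three classes according to their support. By \eqref{SIGA}, each class has $\sigma=1$, and a triplet with exactly two members in one class has $\sigma=0$. For the triplet $Z^i$, $SZ^j$, $S^{-1}\diag(\xi)Z^k$ the three odd permutations in the determinant give
\[3s=\omega^{2i+j}(\xi_1+\omega^l\xi_2+\omega^{2l}\xi_3),\qquad l=i+j+k.\]
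Each $l\in\mathbb{Z}_3$ occurs nine times, so these $27$ triplets contribute $\xi_1^3+\xi_2^3+\xi_3^3+6$. This proves the formula.

With $\tau=J-9$, the numbers $\xi_m^3$ are the roots of $t^3-\tau t^2+\overline{\tau}t-1$. So $J$ determines $\xi$ up to permutations, and up to multiplying the $\xi_m$ by cube roots of unity with product $1$. The second operation only rescales and reorders the third class. As for the first, the $\xi_m$ are the products of a nonzero entry of $S$ with the entry of $S^{-1}\diag(\xi)$ in the transposed position. Conjugating the basis by a permutation matrix permutes these products in any desired way, possibly exchanging the last two classes. A conjugation by a diagonal matrix, which does not change the products, then restores the form \eqref{SMF} up to scalars.
\end{proof}

We write $P_j=\psi_j\psi_j^\ast$, $\mu=\lambda-1$ and $K_j=I+\mu P_j$. Since $\overline{\psi}_j=\psi_{-j}$, the complex conjugate of $\K(\lambda)$ is $\K(\overline\lambda)$, so it suffices to consider one sign.

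\begin{proposition}\label{PJK}
Let $\lambda=(-13+3\sqrt3\,\ii)/14$. Then $\K(\lambda)$ is a unitary error basis. It has a member $Z_0\in\{Z,Z^2\}$ such that the $28$ triplets containing $Z_0$ have $\sigma=\sigma_0$, and the other $56$ triplets have $\sigma=\sigma_1$, where
\[\sigma_0=\frac{-1-3\sqrt3\,\ii}{98},\qquad \sigma_1=\frac{10+9\sqrt3\,\ii}{343}.\]
In particular, $J(\K(\lambda))=(66+30\sqrt3\,\ii)/49$.
\end{proposition}
\begin{proof}
We have $|\lambda|=1$, $\mu^2=-27\lambda/7$, and $|\mu|^2=-\mu-\overline\mu=27/7$. Thus $K_j$ is unitary with determinant $\lambda$. Its diagonal is constant, equal to $a=1+\mu/3=(5+\sqrt3\,\ii)/14$. For $j\neq k$ the number $3\psi_j^\ast\psi_k$ is $\eta$ or $\overline\eta$, where $\eta=\zeta+\zeta^2+\zeta^4=(-1+\sqrt7\,\ii)/2$. Therefore $\tr(K_j^\ast K_k)=3+\mu+\overline\mu+2|\mu|^2/9=0$, and we have a unitary error basis. Note that $a^3=\sigma_1$ and $a^3/\lambda=\sigma_0$. There are three kinds of triplets.

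{\bfseries Case 1}: $\{Z,Z^2,K_j\}$. Here $\sigma=\sigma_0$ by \eqref{SIGA}.

{\bfseries Case 2}: $\{K_i,K_j,K_k\}$. Let $G$ be the Gram matrix of $\psi_i,\psi_j,\psi_k$. The determinant \eqref{CUBIC} equals $\det((x+y+z)I+\mu\diag(x,y,z)G)$, whence
\[-3s=6+6\mu+\tfrac73\mu^2+\mu^3\det G=-3\lambda-\tfrac{27}{7}\lambda\mu\det G.\]
Now $27\det G$ is $9+2\re\eta^3=14$ or $9+2\re(\eta^2\overline\eta)=7$. So $s/\lambda$ is $1+2\mu/3=\omega a$ or $1+\mu/3=a$, and $\sigma=\sigma_1$ either way.

{\bfseries Case 3}: $\{Z^e,K_j,K_k\}$ with $e\in\{1,2\}$. We polarize the identity $6\det M=(\tr M)^3-3\tr M\tr M^2+2\tr M^3$ and use $\tr Z^e=\tr(Z^eP_j)=0$ to get
\[-3s=\tr(Z^e(K_jK_k+K_kK_j))=\mu^2\tr(Z^e(P_jP_k+P_kP_j)).\]
Put $h=k-j$ and $c_h=\zeta^h+\zeta^{-h}$. The diagonal of $9(P_jP_k+P_kP_j)$ is $(1-c_{2h},1-c_{4h},1-c_h)$. Hence $s=-\lambda g/7$ and $\sigma=-\lambda g^3/343$, where $g=c_{2h}+\omega^ec_{4h}+\omega^{2e}c_h$. Replacing $h$ by $-h$ or by $2h$ does not change $g^3$, so $g^3$ does not depend on $h$. Replacing $e$ by $3-e$ conjugates it. Since $c_h,c_{2h},c_{4h}$ are the roots of $t^3+t^2-2t-1$, we have $|g|^2=7$ and $g^3+\overline g^3=7$, so $g^3=7(1\pm3\sqrt3\,\ii)/2$. The two signs give $\sigma_1$ and $\sigma_0$, respectively. We let $Z_0=Z^e$ for the exponent $e$ which gives $\sigma_0$.
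\end{proof}

\begin{remark}\label{REM2}
Every triplet of $\K(\lambda)$ has $|\sigma|=7^{-3/2}$. In a monomial basis of order $3$ two of the nine members have the same support. By Lemma~\ref{LPAIR} and \eqref{SIGA}, every triplet containing them has $|\sigma|\in\{0,1\}$. Similarly, a quantum shift-and-multiply basis \cite{MV} contains three products of a fixed unitary with diagonal matrices, and this triplet has $|\sigma|=1$. So $\K(\lambda)$ is equivalent to no basis of either type.
\end{remark}

\section{Polynomial equations}\label{SPOLY}
We call a basis \emph{normalized} if it contains $Z$ and $Z^2$. By Lemma~\ref{LPAIR}, any chosen pair of members can be brought to this position. The other seven members then have constant diagonal. From now on, $(m,n,p)$ always denotes an arbitrary permutation of $(1,2,3)$.

\begin{lemma}\label{LFORM}
A unitary matrix of order $3$ with constant diagonal can be written as
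\begin{equation}\label{FORM}
\left[\begin{array}{ccc}
a&b\beta_3&c/\beta_2\\
c/\beta_3&a&b\beta_1\\
b\beta_2&c/\beta_1&a
\end{array}\right],\qquad |\beta_m|=\beta_1\beta_2\beta_3=1,
\end{equation}
where
\begin{equation}\label{CIRC}
|a|^2+|b|^2+|c|^2=1,\qquad a\overline b+b\overline c+c\overline a=0.
\end{equation}
If $b\neq0$ and $|b|\neq|c|$, then $a/b$ is determined by $c/b$.
\end{lemma}
\begin{proof}
Let $u_m$ and $v_m$ be the entries of the matrix $U$ in the positions of $b\beta_m$ and $c/\beta_m$. The norms of the rows and columns give $|u_m|^2+|v_n|^2=1-|a|^2$. So the $u_m$ have a common modulus, and so do the $v_m$. The diagonal cofactors give $a^2-u_mv_m=\overline a\det U$, so $u_mv_m$ does not depend on $m$. If $u_1\neq0$, we take for $b$ a cube root of $u_1u_2u_3$, and put $\beta_m=u_m/b$ and $c=u_1v_1/b$. If $u_1=0\neq v_1$, we take $b=0$, a cube root $c$ of $v_1v_2v_3$, and $\beta_m=c/v_m$. If $U$ is scalar, then $b=c=0$ and the $\beta_m$ are arbitrary.

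The relations \eqref{CIRC} say that the first two rows are orthonormal. Finally, $x=a/b$ and $y=c/b$ satisfy $x+y\overline x=-\overline y$, and the real linear map $x\mapsto x+y\overline x$ is injective when $|y|\neq1$.
\end{proof}

Let $\B=\{Z,Z^2,U_1,\dots,U_7\}$ be a normalized basis, and write each $U_k$ in the form \eqref{FORM}. We regard $a,b,c,\beta_1,\beta_2,\beta_3$ as vectors in $\mathbb{C}^7$, whose $k$th coordinates come from $U_k$. Algebraic operations on vectors are taken coordinatewise, and $\sum$ denotes the sum of the seven coordinates. We put
\[\nu:=b\overline c,\qquad \delta:=|b|^2-|c|^2,\]
and we introduce the constants
\begin{gather*}
A_m:=\sum b\overline a\beta_m^{-2},\qquad W_{mn}:=\frac13\sum\nu\beta_n\beta_m^{-2},\\
Q_m:=\frac13\sum|b|^2\beta_m^{-3},\qquad T_m:=\frac13\sum|c|^2\beta_m^{-3},\qquad D_m:=Q_m-T_m.
\end{gather*}
We will use three operations:
\begin{enumerate}
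\item[(i)] multiplying one $U_k$ by a unimodular number;
\item[(ii)] replacing $(b,c,\beta_m)$ by $(\omega^{-1}b,\omega c,\omega\beta_m)$, for all $m$, in one coordinate, which does not change the matrix \eqref{FORM};
\item[(iii)] conjugating $\B$ by a diagonal unitary, which replaces $\beta_m$ by $t_m\beta_m$, where $t_1,t_2,t_3$ are any unimodular numbers with product $1$.
\end{enumerate}
The first two do not affect the constants. The third multiplies $D_m$ by $t_m^{-3}$ and $W_{mn}$ by $t_nt_m^{-2}$.

The $7\times7$ matrix with columns $a$, $b\beta_m/\sqrt3$, $c\overline\beta_m/\sqrt3$ has orthonormal rows, because $\tr(U_k^\ast U_l)=0$ for $k\neq l$. Hence its columns form an orthonormal basis of $\mathbb{C}^7$. In particular,
\begin{equation}\label{NORMS}
\sum|a|^2=1,\qquad \sum|b|^2=\sum|c|^2=3,
\end{equation}
and, as $\beta_n\beta_p=1/\beta_m$,
\begin{equation}\label{VAN}
\sum|b|^2\beta_m/\beta_n=\sum|c|^2\beta_m/\beta_n=\sum\nu\beta_m^2=\sum\nu/\beta_m=0.
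\end{equation}
The point is that the vectors $b\beta_m^{-2}$ and $c\beta_m^2$ have short expansions in this basis.

\begin{lemma}\label{LEXP}
With $\ell_m:=W_{mn}/\beta_n+W_{mp}/\beta_p\in\mathbb{C}^7$, we have
\begin{align}
b\beta_m^{-2}&=A_ma+Q_mb\beta_m+c\ell_m,\label{EB}\\
c\beta_m^{2}&=-\overline A_ma+\overline T_mc/\beta_m+b\overline\ell_m,\label{EC}\\
\delta\ell_m&=D_m\nu\beta_m-A_m\overline\nu.\label{ED}
\end{align}
\end{lemma}
\begin{proof}
The inner product of $b\beta_m^{-2}$ with $b\beta_n$ is $\sum|b|^2\beta_p/\beta_m=0$, and its inner product with $c/\beta_m$ is $\sum\nu/\beta_m=0$. The remaining coefficients are $A_m$, $Q_m$, $W_{mn}$ and $W_{mp}$ by definition. This proves \eqref{EB}. The proof of \eqref{EC} is the same, except that for the coefficient of $a$ we use \eqref{CIRC} and \eqref{VAN}:
\[\sum c\overline a\beta_m^2=-\sum a\overline b\beta_m^2-\sum\nu\beta_m^2=-\overline A_m.\]
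Now multiply \eqref{EB} by $\overline c$, and multiply the complex conjugate of \eqref{EC} by $b$. Both left-hand sides become $\nu\beta_m^{-2}$. Subtracting, we get
\[0=A_m(a\overline c+b\overline a)+D_m\nu\beta_m-\delta\ell_m.\]
This is \eqref{ED}, since $a\overline c+b\overline a=-\overline\nu$ by \eqref{CIRC}.
\end{proof}

\begin{lemma}\label{LEQ}
The constants satisfy the following equations:
\begin{gather}
|A_m|^2/3+|Q_m|^2+|W_{mn}|^2+|W_{mp}|^2=1,\qquad |T_m|=|Q_m|,\label{EN}\\
3(Q_mW_{nm}+T_nW_{mn})=A_mA_n,\label{E1}\\
D_mW_{nm}=D_nW_{mn},\label{E0}\\
A_m\overline W_{nm}+\overline D_nW_{mp}=0.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
Taking norms in \eqref{EB} and \eqref{EC} gives \eqref{EN}. The inner product of $b\beta_m^{-2}$ and $c\beta_n^2$ is $\sum\nu\beta_p^2=0$. Evaluating it from the two expansions gives \eqref{E1}. Subtracting from \eqref{E1} the same equation with $m$ and $n$ interchanged gives \eqref{E0}. Finally, multiply \eqref{ED} by $\beta_n^2/\beta_m$ and sum the coordinates. By \eqref{VAN}, the left-hand side becomes $W_{mp}\sum\delta\beta_n^3=3W_{mp}\overline D_n$, and the right-hand side becomes $-3A_m\overline W_{nm}$.
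\end{proof}

By \eqref{NORMS}, $Q_m$ is a weighted average of the unimodular numbers $\beta_m^{-3}$. Together with \eqref{EN}, this yields
\begin{equation}\label{QONE}
|Q_m|=1\iff A_m=W_{mn}=W_{mp}=0\iff\beta_m^3\text{ is constant where }b\neq0.
\end{equation}
Likewise, $|T_m|=1$ means that $\beta_m^3=\overline T_m$ wherever $c\neq0$.

\section{The degenerate case: the shift-and-multiply family}\label{SDEG}
In this section we give sufficient conditions for a basis to belong to the family \eqref{SMF}.

\begin{lemma}\label{LCOMM}
A unitary error basis of order $3$ having three pairwise commuting members is equivalent to a member of the family \eqref{SMF}.
\end{lemma}
\begin{proof}
Diagonalize the three members simultaneously. By Lemma~\ref{LPAIR} we may assume that they are $Z$, $Z^2$ and $I$. The other six members have $a=0$, so $b\overline c=0$ by \eqref{CIRC}. By \eqref{NORMS}, three of them have the support of $S$, and three have the support of $S^{-1}$. Three pairwise orthogonal vectors in $\mathbb{C}^3$ with unimodular entries have the form $f$, $Zf$, $Z^2f$, up to scalars. So, up to scalars, the six members are $SFZ^k$ and $S^{-1}F'Z^k$, with diagonal unitaries $F$, $F'$ of determinant $1$. Operation (iii) makes $F=I$.
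\end{proof}

\begin{proposition}\label{PSM}
Let $\B$ be a normalized basis. Assume that at least two of the $Q_m$ are unimodular, or that all $W_{mn}$ vanish. Then $\B$ is equivalent to a member of the family \eqref{SMF}.
\end{proposition}
\begin{proof}
If all $W_{mn}$ vanish, then two of the $A_m$ vanish by \eqref{E1}, and the corresponding $Q_m$ are unimodular. So we may make the first assumption. Since $\beta_1\beta_2\beta_3=1$, it follows from \eqref{QONE} that all three $Q_m$ are unimodular, and that all $A_m$ and $W_{mn}$ vanish. Thus \eqref{ED} reads $D_m\nu=0$.

Suppose first that $\nu=0$. By \eqref{NORMS} some coordinate has $a\neq0$, and there \eqref{CIRC} forces $b=c=0$. The corresponding $U_k$ is scalar, so it commutes with $Z$ and $Z^2$, and Lemma~\ref{LCOMM} applies.

Otherwise $Q_m=T_m$ for every $m$, so $\beta_m^3$ has the same value for all nonscalar $U_k$. By (iii) we may assume that this value is $1$, and then by (ii) that $(\beta_1,\beta_2,\beta_3)=(1,\omega^j,\omega^{2j})$ for some $j\in\mathbb{Z}_3$ depending on $k$. Such a $U_k$ equals $aI+bN_j+cN_j^{-1}$, where $N_j$ is the matrix \eqref{FORM} with these $\beta_m$ and with $(a,b,c)=(0,1,0)$. Therefore each of the seven $U_k$ lies in one of three commutative algebras. Three of them lie in the same algebra, and Lemma~\ref{LCOMM} applies again.
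\end{proof}

We call a normalized basis \emph{exceptional} if it is not equivalent to a member of the family \eqref{SMF}. By the above, an exceptional basis has the following properties:
\begin{enumerate}
\item[($a$)] no $U_k$ is scalar, that is, $\nu$ and $\delta$ do not vanish in the same coordinate;
\item[($b$)] at most one of the $Q_m$ is unimodular;
\item[($c$)] some $W_{mn}$ is nonzero, and in particular $\nu$ is not the zero vector.
\end{enumerate}
It remains to classify the exceptional bases. We distinguish two cases, according to whether the vector $D=(D_1,D_2,D_3)$ vanishes.

\section{The case $D=0$: the sporadic bases}\label{SZERO}
First we show that in this case $|b|=|c|$ in every coordinate.

\begin{lemma}\label{LDELTA}
An exceptional basis with $D=0$ has $\delta=0$.
\end{lemma}
\begin{proof}
By \eqref{E2} we have $A_mW_{nm}=0$. Suppose that $A_1\neq0$, so that $W_{21}=W_{31}=0$. Then \eqref{E1} gives $A_1A_2^2=3T_2W_{12}A_2=0$. Hence $A_2=0$, and similarly $A_3=0$. By ($c$) and \eqref{ED} with $m=1$, the vector $\delta$ is nonzero. Now \eqref{ED} with $m=2,3$ gives $W_{23}=W_{32}=0$. Thus $|Q_2|=|Q_3|=1$, contradicting ($b$). By symmetry, all $A_m$ vanish.

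Consequently \eqref{ED} reads $\delta\ell_m=0$. In a coordinate where $\delta\neq0$, all $\ell_m$ vanish, so \eqref{EB} and \eqref{EC} become $b\beta_m^{-3}=Q_mb$ and $c\beta_m^3=\overline T_mc$. Since $b$ or $c$ is nonzero there, and $|Q_m|=|T_m|$, all $Q_m$ are unimodular. This contradicts ($b$) again.
\end{proof}

\begin{proposition}\label{PK}
An exceptional basis with $D=0$ is equivalent to one of the bases \eqref{SPOR}, by an equivalence which preserves the pair $\{Z,Z^2\}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LDELTA} and ($a$), we have $|b|=|c|\neq0$ in every coordinate. Using (i), write $b=\rho e^{-\ii\varphi}$ and $c=\rho e^{\ii\varphi}$ with $\rho>0$. Then \eqref{CIRC} says that $2\re a=-\rho e^{-3\ii\varphi}$, so $e^{3\ii\varphi}=\pm1$. After a change of sign and operation (ii), we may assume that $b=c>0$ and $\re a=-b/2$.

In the equation $\tr(U_k^\ast U_l)=0$ the off-diagonal entries now contribute a real number, so $\overline a_ka_l$ is real. The seven coordinates of $a/b$ are therefore real multiples of each other. They all have real part $-1/2$, so they are equal. By \eqref{CIRC} and \eqref{NORMS}, the vectors $a$ and $b$ are constant, with $|a|^2=1/7$ and $b^2=3/7$.

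It follows that the vectors $1$, $\beta_m$, $1/\beta_m$ form an orthogonal basis of $\mathbb{C}^7$. In particular $\sum\beta_m=\sum\beta_m^2=\sum\beta_m/\beta_n=0$. In the expansion of $\beta_m/\beta_n$ in this basis, these relations remove all terms but two:
\begin{equation}\label{TWO}
\beta_m/\beta_n=W_{nm}\beta_n+\overline W_{mn}/\beta_m.
\end{equation}
Taking norms, we find $|W_{mn}|^2+|W_{nm}|^2=1$. Taking absolute values in each coordinate, we then find $\re(W_{mn}W_{nm}/\beta_p)=0$. If $W_{mn}W_{nm}\neq0$, then $\beta_p^2$ is constant, contrary to $\sum\beta_p^2=0$. So one of $W_{mn}$, $W_{nm}$ is zero, and the other is unimodular. By \eqref{EN}, $W_{mn}$ and $W_{mp}$ are not both unimodular. Hence the nonzero ones are $W_{12},W_{23},W_{31}$, or they are $W_{21},W_{32},W_{13}$.

Interchanging the last two rows and the last two columns of every member swaps $Z$ and $Z^2$, and replaces $(\beta_1,\beta_2,\beta_3)$ by $(1/\beta_1,1/\beta_3,1/\beta_2)$. This exchanges the two alternatives, so we may assume the first. Then \eqref{TWO} gives $\beta_2=W_{12}\beta_1^2$ and $\beta_3=W_{23}\beta_2^2$. Using (iii), we make $\beta_1=\beta_2=\beta_3=1$ in one coordinate. Then $\beta_2=\beta_1^2$, $\beta_3=\beta_1^4$, and $\beta_1^7=\beta_1\beta_2\beta_3=1$. The $U_k$ are distinct, so $\beta_1$ runs through all seventh roots of unity.

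The matrix \eqref{FORM} with $b=c$ and $\beta_1=\zeta^{-2j}$ is now $(a-b)I+3bP_j$. This is a unimodular multiple of $I+(\lambda-1)P_j$ with $\lambda=(a+2b)/(a-b)$. Finally, $\re(a/b)=-1/2$ and $|a/b|^2=1/3$ give $|\lambda|=1$ and $\re\lambda=-13/14$.
\end{proof}

\section{The case $D\neq0$}\label{SNONZERO}
We show that this case has at most one solution up to complex conjugation, and that this solution is again a sporadic basis, normalized at a different pair. In both proofs below we bound the number of matrices \eqref{FORM} which satisfy Lemma~\ref{LEXP}, and compare the bound with $7$.

\begin{proposition}\label{PALL}
An exceptional basis with $D\neq0$ has $D_1D_2D_3\neq0$.
\end{proposition}
\begin{proof}
Suppose not. The equations of Section~\ref{SPOLY} are symmetric in the indices, so we may assume that $D_1\neq0=D_3$. In particular $\delta$ is not the zero vector. We claim that, possibly after interchanging the indices $2$ and $3$,
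\begin{equation}\label{CLAIM}
|Q_3|=1,\qquad \nu=\gamma\delta\beta_3\quad\text{for some constant }\gamma\neq0.
\end{equation}

{\bfseries Case 1}: $D_2\neq0$. By \eqref{E0} we have $W_{31}=W_{32}=0$. Then \eqref{ED} with $m=3$ and ($c$) give $A_3=0$, so $|Q_3|=1$. Next, \eqref{E1} with $m=3$ gives $W_{13}=W_{23}=0$. By ($c$) and \eqref{E0}, both $W_{12}$ and $W_{21}$ are nonzero, and \eqref{E2} with $(m,n,p)=(1,2,3)$ gives $A_1=0$. Now \eqref{ED} with $m=1$ reads $\delta W_{12}/\beta_2=D_1\nu\beta_1$, which proves \eqref{CLAIM}.

{\bfseries Case 2}: $D_2=0$. By \eqref{E0} we have $W_{21}=W_{31}=0$, so \eqref{ED} gives
\begin{equation}\label{CASE2}
\delta W_{23}/\beta_3=-A_2\overline\nu,\qquad \delta W_{32}/\beta_2=-A_3\overline\nu.
\end{equation}
Both $\delta$ and $\nu$ are nonzero vectors. Hence $A_2$ and $W_{23}$ vanish together, which happens exactly when $|Q_2|=1$. The same holds for $A_3$, $W_{32}$ and $Q_3$. By \eqref{E2} we have $A_2\overline W_{32}=0$, so one of $Q_2$, $Q_3$ is unimodular, and by ($b$) the other is not. We may assume that $|Q_3|=1$. Then $A_2W_{23}\neq0$, and the first equation in \eqref{CASE2} proves \eqref{CLAIM}.

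By \eqref{CLAIM} and ($a$), neither $\nu$ nor $\delta$ has a zero coordinate. By \eqref{QONE} and (ii), we may assume that $\beta_3$ is constant. Dividing the complex conjugate of \eqref{CLAIM} by $|b|^2$, we get
\[c/b=\overline\gamma\,\overline\beta_3\,(1-|c/b|^2).\]
Taking absolute values leaves two possibilities for $|c/b|$, and hence at most two for $c/b$. By Lemma~\ref{LFORM}, each of them determines $a/b$. Since $1/\beta_1=\beta_2\beta_3$, equation \eqref{EB} with $m=2$ becomes
\[1=\left(A_2\frac ab+\frac{W_{23}}{\beta_3}\,\frac cb\right)\beta_2^2+\left(Q_2+W_{21}\beta_3\frac cb\right)\beta_2^3.\]
For each value of $c/b$ this has at most three solutions $\beta_2$. So there are at most six possibilities for $U_k$ up to scalars, a contradiction.
\end{proof}

\begin{proposition}\label{PUNIQUE}
Up to the operations \textup{(i)}, \textup{(iii)} and complex conjugation, there is at most one exceptional basis with $D\neq0$.
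\end{proposition}
\begin{proof}
By Proposition~\ref{PALL} and \eqref{E0}, we may define $w_p:=W_{mn}/D_m=W_{nm}/D_n$. Then \eqref{E2} reads
\[A_m\overline w_p=-D_mw_n.\]
If one $w_p$ vanished, then all of them would, contrary to ($c$). Comparing with the same equation with $n$ and $p$ interchanged, we see that $|w_1|=|w_2|=|w_3|$. Operation (iii) divides $w_p$ by $t_p$. So we may arrange that $w_1=w_2=w_3=w$, where $w$ is any chosen cube root of $w_1w_2w_3$.

Now $A_m=-D_mw/\overline w$, and \eqref{E1} becomes
\[Q_m/D_m+Q_n/D_n=1+w/(3\overline w^2).\]
Hence $\kappa:=Q_m/D_m$ does not depend on $m$. From $|Q_m|=|T_m|$ we get $\re\kappa=1/2$. Therefore $w/\overline w^2=w^3/|w|^4$ is purely imaginary, and we may choose the cube root to be $w=\ii y$ with $y\neq0$ real. With this choice,
\[\kappa=\frac12-\frac{\ii}{6y},\quad A_m=D_m,\quad Q_m=\kappa D_m,\quad T_m=-\overline\kappa D_m,\quad W_{mn}=\ii yD_m.\]
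Put $E_m=1/D_m$. Equation \eqref{EN} and Lemma~\ref{LEXP} take the following form:
\begin{align}
|E_m|^2&=7/12+1/(36y^2)+2y^2,\label{FN}\\
E_mb\beta_m^{-2}&=a+\kappa b\beta_m+\ii yc(1/\beta_n+1/\beta_p),\label{FB}\\
\overline E_mc\beta_m^2&=-a-\kappa c/\beta_m-\ii yb(\beta_n+\beta_p),\label{FC}\\
\nu\beta_m-\overline\nu&=\ii y\delta(1/\beta_n+1/\beta_p).\label{FD}
\end{align}

Consider a single coordinate, and let $r=1/\beta_1+1/\beta_2+1/\beta_3$. By \eqref{FD}, each $\beta_m$ is a root of
\begin{equation}\label{QUAD}
\nu x^2-(\overline\nu+\ii y\delta r)x+\ii y\delta.
\end{equation}
If $\nu=0$, then $\delta\neq0$ by ($a$), and $r\beta_m=1$ for every $m$. Then the $\beta_m$ are equal and $r\beta_m=3$, which is absurd. So $\nu\neq0$, and at least two of the $\beta_m$ coincide.

We say that $U_k$ is of type $0$ if all three $\beta_m$ coincide, and of type $m$ if $\beta_m\neq\beta_n=\beta_p$. At least two of the types $1,2,3$ occur, since otherwise two of the orthogonal vectors $b\beta_1$, $b\beta_2$, $b\beta_3$ would be equal. If type $m$ occurs, then \eqref{FB} shows that $E_n=E_p$. Thus $E_1=E_2=E_3=:E$. We now count the matrices of each type.

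{\bfseries Type 0}: By (ii) we may assume that $\beta_1=\beta_2=\beta_3=1$. Adding \eqref{FB} and \eqref{FC}, we obtain
\[(E-\kappa+2\ii y)b+(\overline E+\kappa-2\ii y)c=0.\]
The real parts of the two coefficients differ by $1$, so they do not both vanish. Hence $E$ and $y$ determine the ratio $b:c$, and then \eqref{FB} determines $U_k$ up to a scalar. There is at most one matrix of this type.

{\bfseries Types 1, 2, 3}: Write $\beta_n=\beta_p=t$ and $\beta_m=t^{-2}$, where $t^3\neq1$. The product of the two roots of \eqref{QUAD} gives $\nu=\ii y\delta t$. Let $h:=-y^2\delta/|b|^2$, a real number. Then
\begin{equation}\label{RATIO}
c/b=\overline\nu/|b|^2=\ii h/(yt).
\end{equation}
Consequently $h=-y^2(1-|c/b|^2)=h^2-y^2$, so $h=1/2\pm g$, where $g:=\sqrt{1/4+y^2}$. Subtract the equations \eqref{FB} for $m$ and for $n$, and divide by $bt^{-2}(1-t^3)$. The result is $-E(1+t^3)=\kappa+\ii ytc/b=\kappa-h$, that is,
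\begin{equation}\label{TCUBE}
E(1+t^3)=\pm g+\frac{\ii}{6y}.
\end{equation}
Given $E$ and $y$, the sign determines $t^3$, and hence $t$ up to (ii). Then \eqref{RATIO} determines $c/b$, and \eqref{FB} determines $a/b$. There are at most two matrices of each of these types.

Since $1+2+2+2=7$, all of these matrices are present. In particular, both signs occur in \eqref{TCUBE}, and so $|\pm g+\ii/(6y)-E|=|E|$ for both signs. This forces
\[\re E=0,\qquad \im E=3y\left(g^2+\frac{1}{36y^2}\right)=\frac{36y^4+9y^2+1}{12y}.\]
Substituting into \eqref{FN} and writing $X=12y^2$, we arrive at
\[0=(X^2+3X+4)^2-16(2X^2+7X+4)=(X-4)(X+3)(X^2+7X+4).\]
The only positive root is $X=4$, so $y=\pm1/\sqrt3$. We have seen that $y$ determines $E$, and with it all seven matrices up to scalars. Complex conjugation of the basis conjugates all the constants, and therefore changes the sign of $y$.
\end{proof}

We can now put the three cases together.

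\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
By Propositions~\ref{PJS} and \ref{PJK}, we have $|J|\geq6$ on the family \eqref{SMF}, while $|J(\K(\lambda))|<6$. So every normalization of $\K(\lambda)$ is exceptional.

Normalize $\K(\lambda)$ at the pair $\{K_0,K_1\}$. By Proposition~\ref{PJK}, the seven triplets containing this pair have two different values of $\sigma$. On the other hand, in both bases \eqref{SPOR} the seven triplets containing $\{Z,Z^2\}$ have the same value. Hence, by Proposition~\ref{PK}, this normalization has $D\neq0$. By Proposition~\ref{PUNIQUE}, every exceptional basis with $D\neq0$ is therefore equivalent to $\K(\lambda)$ or to its complex conjugate $\K(\overline\lambda)$. Together with Proposition~\ref{PK}, this proves Theorem~\ref{T1}.

Theorem~\ref{T2} follows from Theorem~\ref{T1} and Propositions~\ref{PJS} and \ref{PJK}, because $J(\K(\lambda))$ is not real, and $J(\K(\overline\lambda))$ is its complex conjugate.
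\end{proof}

\section{Symmetries of the sporadic bases}\label{SSYM}
A symmetry of a basis is a map $U\mapsto LUR$, with $L$ and $R$ unitary, which permutes its members up to scalars. Maps differing by a scalar factor are identified. Formula \eqref{SPOR} displays only $21$ symmetries, and the classification supplies the others.

\begin{proposition}
The symmetry group $\Gamma$ of $\K(\lambda)$ is isomorphic to $\mathrm{PSL}(2,7)$. It fixes one member, and it acts doubly transitively on the other eight.
\end{proposition}
\begin{proof}
We may take $\lambda$ as in Proposition~\ref{PJK}. The member $Z_0$ is singled out by the values of $\sigma$, so it is fixed by $\Gamma$. In particular $L$ is determined by $R$ up to a scalar, and $\Gamma$ embeds into $\mathrm{PU}(3)$.

Let $U$ be any other member, and normalize the basis at the pair $\{Z_0,U\}$. All seven triplets containing this pair have $\sigma=\sigma_0$. By Proposition~\ref{PUNIQUE} and the proof of Theorem~\ref{T1}, this is impossible when $D\neq0$. So Proposition~\ref{PK} gives an equivalence with a basis \eqref{SPOR} which carries $\{Z_0,U\}$ to $\{Z,Z^2\}$. By Theorem~\ref{T2} that basis is $\K(\lambda)$ itself. Hence $\Gamma$ is transitive on the eight members other than $Z_0$.

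If a symmetry fixes both $Z$ and $Z^2$, then $R^{-1}ZR$ is a multiple of $Z$. So $R$ is a diagonal matrix times a power of $S$, and $L$ is a multiple of $R^{-1}$. Such a map is a symmetry exactly when $R$ permutes the lines spanned by the $\psi_j$. We have $S\psi_j=\psi_{2j}$, and a diagonal $R$ qualifies exactly when it is a multiple of a power of $\diag(\zeta,\zeta^2,\zeta^4)$. The stabilizer thus has order $21$, and it acts faithfully on the $K_j$ by the maps $j\mapsto2^uj+v$. Therefore $\Gamma$ is a doubly transitive group of degree $8$ and order $168$.

A minimal normal subgroup of $\Gamma$ is transitive. If it were abelian, it would be isomorphic to $\mathbb{Z}_2^3$. Its order being coprime to $3$, it would lift to $\mathrm{SU}(3)$, where commuting involutions generate a group of order at most $4$. So it is nonabelian, and hence not solvable. Every group whose order is a proper divisor of $168$ is solvable, so $\Gamma$ is the simple group of order $168$.
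\end{proof}

\end{document}
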